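\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\setlist[enumerate]{label=\upshape(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{xclm}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\seq}{seq}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\ran}{ran}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
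\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ND}{\mathcal{N}_{\mathrm{D}}}
\newcommand{\NL}{\mathcal{N}_{\mathrm{L}}}
\newcommand{\bA}{\mathbb{A}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Laws of cardinal arithmetic]{Laws of cardinal arithmetic and the axiom of choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a law we mean an identity in cardinal sum, product, power and factorial which $\ZFC$ proves for all infinite cardinals. We determine which laws imply the axiom of choice. Our results are these:
\begin{enumerate}[label=(\arabic*)]
\item Every law is either equivalent to the axiom of choice over $\ZF$, or true in one fixed model of $\ZF$ in which countable choice for sets of reals fails. A simple syntactic test tells which case occurs.
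\item It is consistent with $\ZF$ that $\fa!=2^\fa=\fa^\fa$ for all infinite cardinals $\fa$ while there is an infinite Dedekind finite set of reals.
\item A quasi-identity about sums and products of infinite cardinals implies the axiom of choice if and only if it fails in a certain five-element algebra.
\end{enumerate}
With the help of a recent model of the partition principle, we also obtain a decision procedure like (3) for all universal sentences about sums and products.
\end{abstract}

\subjclass[2020]{Primary 03E25, 03E10; Secondary 03E35}
\keywords{$\ZF$, cardinal arithmetic, factorial, symmetric model, Dedekind finite}

\maketitle

\section{Introduction}
In \cite{Tarski}, Tarski proved that the axiom of choice ($\AC$) follows if $\fa^2=\fa$ for all infinite cardinals $\fa$, and also if $\fa+\fb=\fa\fb$ for all infinite cardinals $\fa$, $\fb$. He asked whether the same is true of $2\fa=\fa$. Fifty years later the answer was shown to be negative, by Halpern and Howard \cite{HalpernHoward} for set theory with atoms and by Sageev \cite{Sageev} for $\ZF$. Many other cardinal forms of $\AC$ are known (cf.~\cite{Rubin}), but they have been found one at a time.

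In \cite{DawsonHoward}, Dawson and Howard considered the identity $\fa!=2^\fa$, where $\fa!$ is the number of permutations of a set of size $\fa$, and showed that $\ZF$ proves neither of the two inequalities. Shen and Yuan \cite{ShenYuan} showed how badly the identity can fail: consistently $\fa!<[\fa]^3$, and consistently the permutations of an infinite set admit a finite-to-one map into that set. The statement that $\fa!=2^\fa$ for all infinite $\fa$ is Form~200 of \cite{HowardRubin}. As far as we know, it has remained open since \cite{DawsonHoward} whether this statement implies $\AC$.

In this paper, we answer such questions for all identities at once. Call an identity in sums, products, powers and factorials a \emph{law} if $\ZFC$ proves it for all infinite cardinals. To each term we attach a \emph{profile}, which records by what each variable is multiplied. Our main result (Theorem~\ref{main}) is that a law whose sides have different profiles is equivalent to $\AC$, and that all the other laws hold together in a model of $\ZF$ without countable choice. For instance,
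\[
2\fa=\fa,\qquad \fa^3=\fa^2,\qquad \fa\fb\fc=\fa\fb+\fb\fc+\fc\fa,\qquad \fa!=2^\fa=\fa^\fa
\]
all hold in this model. So, in a precise sense, Tarski's argument is the only way to derive $\AC$ from a law. The same model settles the corresponding question for quasi-identities in sums and products (Theorem~\ref{quasi}). Its construction includes a short new proof of Sageev's theorem. A second, simpler model shows that $\fa!=2^\fa$ does not even exclude infinite Dedekind finite sets of reals (Theorem~\ref{dfinite}).

Both models are obtained by attaching Cohen reals to the points of a countable homogeneous structure, as in Plotkin \cite{Plotkin}, and are analysed by means of least supports, as in Halpern and L\'evy \cite{HalpernLevy}. The idea of adding, level after level, many indistinguishable witnesses for a desired principle goes back to Sageev \cite{Sageev} and Pincus \cite{Pincus}. The main new ingredient is the structure built in Section~\ref{newmodel}.

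The closest recent work is OpenAI's model of the partition principle without $\AC$ \cite{OpenAI}. That model satisfies choice for well-ordered families, and it violates some laws that do not imply $\AC$, so it cannot replace ours. We use it once, in Theorem~\ref{universal}, to pass from quasi-identities to arbitrary universal sentences. Nothing else depends on \cite{OpenAI}.

\section{Preliminaries}
We work in $\ZF$ unless we say otherwise, and assertions of unprovability presuppose that $\ZF$ is consistent. Our notation is that of \cite{ShenYuan}. German letters denote cardinals, and $\kappa$, $\lambda$, $\mu$, $\nu$ denote well-ordered cardinals; the infinite ones are the alephs. We compare cardinals by injections ($\le$) and by partial surjections ($\le^\ast$). The set of finite sequences from $X$ is $\seq(X)$. The Cantor--Bernstein theorem is used without comment, as are the first four of the following standard facts.

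\begin{fact}\label{standard}
\begin{enumerate}
\item For every $\fm$ there is an aleph $\nu\nleqslant^\ast\fm$.
\item If $\fa\le^\ast\fb$ and $\fc\neq0$, then $\fc^\fa\le\fc^\fb$.
\item For an aleph $\nu$, we have $\nu!=2^\nu$, and $\nu\le\fa\fb$ implies that $\nu\le\fa$ or $\nu\le\fb$.
\item If $X\neq\emptyset$ and $\fe=|\seq(X)|$, then $\aleph_0\le\fe=\fe^2$.
\item Every infinite subset of $\wp(\omega)$ maps onto $\omega$.\label{reals}
\item If $\AC$ fails, then $2^\mu$ is not well-orderable for some aleph $\mu$.\label{rubin}
\end{enumerate}
\end{fact}
For (iv) and (v), see \cite[\S\S2--3]{ShenYuan}; for (vi), see \cite[Theorem~9.1]{Jech}.

\subsection{Laws and profiles}
Variables $x,y,\dots$ range over infinite cardinals. Every variable is a \emph{term}, and if $s$, $t$ are terms then so are $s+t$, $s\cdot t$, $s^t$, $2^t$ and $t!$. Terms of the last three forms are \emph{exponential}. Finite multiples and finite powers are abbreviations. A \emph{law} is an identity $s=t$ whose universal closure is provable in $\ZFC$.

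By the distributive law, every term expands into a sum of \emph{monomials}, each of which is a product of variables and exponential terms.

\begin{definition}
The \emph{profile} of a term $t$ is the following function $\Pi_t$ on the variables. If $x$ occurs anywhere in a monomial of $t$ that has an exponential factor, then $\Pi_t(x)=\infty$. Otherwise, $\Pi_t(x)$ is the set of all variables $y$ (possibly $y=x$) such that $xy$ divides a monomial of $t$.
\end{definition}

\subsection{Towers}
We need a description of the laws. A \emph{tower} is either a variable or a term $\beta^w$, where $w$ is a tower and the \emph{base} $\beta$ is a variable or $2$. Towers of the second kind are \emph{long}. The base of a variable is the variable itself. To each term $t$ we assign a finite set of towers:
\begin{align*}
\tow(x)&=\{x\},\qquad \tow(s+t)=\tow(s\cdot t)=\tow(s)\cup\tow(t),\\
\tow(2^t)&=\tow(t!)=\{2^w\mid w\in\tow(t)\},
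\end{align*}
and $\tow(s^t)$ consists of the long towers in $\tow(s)$ together with all $\beta^w$ such that $\beta$ is the base of a member of $\tow(s)$ and $w\in\tow(t)$. By induction, $\ZFC$ proves $t=\sum\tow(t)$.

For a finite set $U$ of towers, let $U'=\{v\mid\beta^v\in U\text{ for some }\beta\}$ and $U_x=\{v\mid x^v\in U\}$. Define $w\trianglelefteq U$ by recursion on $w$:
\begin{itemize}
\item $x\trianglelefteq U$ iff $x$ occurs in a member of $U$;
\item $2^u\trianglelefteq U$ iff $u\trianglelefteq U'$;
\item $x^u\trianglelefteq U$ iff either both $x\trianglelefteq U'$ and $u\trianglelefteq U'$, or $u\trianglelefteq U_x$.
\end{itemize}
If $w\trianglelefteq U$, then every variable of $w$ occurs in $U$. For long $w$, the relation depends only on the long members of $U$.

\begin{lemma}\label{sound}
Assume that $2\fa=\fa$ and $\fc^{\fa\fb}=\fc^{\fa+\fb}=\fc^\fa+\fc^\fb$ whenever $\fa$, $\fb$ are infinite and $\fc$ is infinite or $2$. If $w\trianglelefteq U$, then $w\le\sum U$ for all values of the variables.
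\end{lemma}
\begin{proof}
Use induction on $w$ and the inequalities $2^{\sum U'}\le\sum U$, \ $x^{\sum U_x}\le\sum U$, and $x^u\le(2^x)^u=2^x+2^u$.
\end{proof}

\begin{lemma}[$\ZFC+\GCH$]\label{complete}
Let $w\ntrianglelefteq U$, and fix a finite set of variables including those of $w$ and $U$. These variables can be given values so that $w$ is regular, no variable exceeds $w$, and all members of $U$ are less than $w$.
\end{lemma}
\begin{proof}
We use induction on $w$. If $w$ is a variable, give it the value $\aleph_n$ for a large $n$, and give the other variables the value $\aleph_0$.

Let $w=\beta^u$. If $u\ntrianglelefteq U'$, take the values provided for $u$ and $U'$, and let $\mu$ be the value of $u$. Then $w=\mu^+$, and each member of $U$ is at most $\mu^{<\mu}=\mu$.

In the remaining case $\beta$ is a variable $x$ which does not occur in $U'$, and $u\ntrianglelefteq U_x$. Since $u\trianglelefteq U'$, $x$ does not occur in $u$ either. Take the values provided for $u$ and $U_x$, and let $\mu$ be the value of $u$. Change the value of $x$ to a cardinal $\kappa$ of cofinality $\mu$ which exceeds all other variables and all members of $U$ not containing $x$. Then $w=\kappa^+$. A member of $U$ containing $x$ is $x$, or is $x^v$ with $v<\mu$, so its value is $\kappa$.
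\end{proof}

\begin{corollary}\label{laws}
An identity $s=t$ is a law iff $w\trianglelefteq\tow(t)$ for all $w\in\tow(s)$ and $w\trianglelefteq\tow(s)$ for all $w\in\tow(t)$. In particular, the set of laws is decidable.\qed
\end{corollary}

\section{Statements that imply the axiom of choice}
All implications in this section come from the following form of Tarski's argument.

\begin{lemma}\label{tarski}
Let $\nu$, $\nu'$ be alephs. If $\fe\nu\le^\ast\fm+\nu'$ and $\nu\nleqslant^\ast\fm$, then $\fe$ is well-orderable.
\end{lemma}
\begin{proof}
Let $|E|=\fe$ and $|X|=\fm$, and let $f$ be a partial surjection from the disjoint union of $X$ and $\nu'$ onto $E\times\nu$. Since $\nu\nleqslant^\ast\fm$, some $E\times\{\alpha\}$ is disjoint from $f[X]$. It is then included in the well-orderable set $f[\nu']$.
\end{proof}

\begin{proposition}\label{unbalanced}
If $s=t$ is a law and $\Pi_s\neq\Pi_t$, then $s=t$ implies $\AC$.
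\end{proposition}
\begin{proof}
Assume that the law holds and $\AC$ fails, and let $\Pi_s(x)\neq\Pi_t(x)$. We shall find a non-well-orderable $\fe$ and a cardinal $\fm$ such that, for every aleph $\nu$, some values of the variables give $\fe\nu\le s$ and $t\le\fm+\nu'$ with $\nu'$ an aleph. This contradicts Lemma~\ref{tarski}. Up to symmetry there are three cases.

First, let $\Pi_s(x)=\infty$. Then $x$ occurs in no exponential factor of $t$. It occurs in no exponential factor of $s$ either: otherwise, in $\ZFC$, giving $x$ the value $\beth_\omega$ and the other variables the value $\aleph_0$ would yield $t\le\beth_\omega<\beth_\omega^{\aleph_0}\le s$. So a monomial of $s$ has as factors both $x$ and an exponential term without $x$. Give all variables other than $x$ the value $\mu$ from Fact~\ref{standard}\ref{rubin}, let $\fe=2^\mu$, and put $x=\nu$. Then $\fe\nu\le s$. The monomials of $t$ containing $x$ are alephs, and the sum $\fm$ of the others does not depend on $\nu$.

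In the other two cases, $\Pi_s(x)$ and $\Pi_t(x)$ are sets and there is a $y\in\Pi_s(x)\setminus\Pi_t(x)$. Let $\fe$ be any non-well-orderable cardinal, and give all variables other than $x$, $y$ the value $\aleph_0$. If $y\neq x$, put $y=\fe$ and $x=\nu$, and conclude as before. If $y=x$, put $x=\fe+\nu$. Then $\fe\nu\le x^2\le s$, each monomial of $t$ containing $x$ is at most $\fe\aleph_0+\nu$, and the others do not depend on $\nu$.
\end{proof}

\begin{definition}
For $n\ge1$, let $\bA_n$ be the set of pairs of integers $(i,k)$ with $0\le i\le k$ and $1\le k\le n$, ordered coordinatewise. The sum of two pairs is their coordinatewise maximum. Their product is
\[
(i,k)\cdot(i',k')=\bigl(\max\{i,\ i',\ k\operatorname{sgn}i',\ k'\operatorname{sgn}i\},\ \max\{k,k'\}\bigr).
\]
Both $\le$ and $\le^\ast$ are interpreted in $\bA_n$ by the ordering.
\end{definition}

Note that $\bA_2$ has five elements.

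\begin{proposition}\label{embed}
If $\AC$ fails, then every $\bA_n$ embeds into the infinite cardinals with $+$, $\cdot$, $\le$, $\le^\ast$. Hence a universal sentence about infinite cardinals which fails in some $\bA_n$ implies $\AC$.
\end{proposition}
\begin{proof}
Let $\fe=\fe^2$ be non-well-orderable. Let $\nu_0=0$, and let $\nu_{k+1}$ be the least aleph with $\nu_{k+1}\nleqslant^\ast\fe\nu_k$. The map $(i,k)\mapsto\fe\nu_i+\nu_k$ preserves sums, products and the ordering. Suppose that $\fe\nu_i+\nu_k\le^\ast\fe\nu_{i'}+\nu_{k'}$. Then $\nu_k\le^\ast\fe\nu_{k'}$, so $k\le k'$. Also $i\le i'$, by Lemma~\ref{tarski}.
\end{proof}

\section{Symmetric models}
For symmetric models, see \cite[Chap.~5]{Jech}. Let $M$ be a countable transitive model of $\ZFC+\GCH$; the usual argument turns what follows into relative consistency proofs. In $M$, let $D$ be a denumerable set and $\cG$ a group of permutations of $D$. For $C\subseteq D$, let $\fix(C)$ be the pointwise stabilizer of $C$ in $\cG$.

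\begin{definition}\label{system}
A \emph{support system} is a $\cG$-invariant family $\cC$ of subsets of $D$ with the following properties.
\begin{enumerate}[label=\upshape(S\arabic*)]
\item $\cC$ covers $D$, is upward directed, is closed under binary intersections, and is well-founded under inclusion.
\item There are finite sets $g(C)\subseteq C$, for $C\in\cC$, such that $\fix(g(C))=\fix(C)$ and $g(\pi C)=\pi g(C)$ for all $\pi\in\cG$.
\item Let $B,C\in\cC$, let $\pi\in\fix(B\cap C)$, and let $Q\subseteq D$ be finite. Then there are a set $K\supseteq Q$ and a sequence $\mathrm{id}=\pi_0,\pi_1,\dots,\pi_n=\pi$ in $\cG$, any two consecutive terms of which agree on $B$ or agree on $C$, such that for all $a,b\in Q$ and $i,k\le n$,
\[
\pi_ia\in K\rightarrow\pi_ia\in\{a,\pi a\},\qquad \pi_ia=\pi_kb\notin K\rightarrow a=b.
\]
\end{enumerate}
\end{definition}

Fix a support system $\cC$ in $M$. We force with the finite partial functions from $D\times\omega$ to $2$, on which $\cG$ acts through the first coordinate. Let $H$ be generic over $M$. Then $M[H]$ satisfies $\GCH$ and has the same cardinals and cofinalities as $M$. A set $C\in\cC$ \emph{supports} a name if $\fix(C)$ fixes that name. Let $\cN\subseteq M[H]$ be the symmetric model given by the filter generated by the groups $\fix(C)$. All names below are hereditarily symmetric.

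Let $x_d$ be the Cohen real added at $d\in D$, and for $\bar a\in\seq(D)$ let $x_{\bar a}$ be the corresponding sequence of reals. Put
\[
A=\{x_d\mid d\in D\},\qquad S=\seq(A),\qquad \fs=|S|.
\]
In $\cN$ we have $\aleph_0\le\fs=\fs^2\le2^{\aleph_0}$, and $S$ is linearly ordered. If a relation in $M$ between finite sequences from $D$ and ordinals is invariant under some $\fix(C)$, then its copy under $d\mapsto x_d$ belongs to $\cN$.

\subsection{Least supports}
\begin{lemma}\label{least}
For every $y\in\cN$ there is a least $C\in\cC$ which supports a name for $y$.
\end{lemma}
\begin{proof}
Let $\tau$, $\sigma$ be names for $y$ supported by $B$, $C$ respectively, and let $p\in H$ force $\tau=\sigma$. By (S1), it is enough to find a name for $y$ supported by $E=B\cap C$.

Let $\pi\in\fix(E)$, and let $q$ be any condition extending $p$ and $\pi p$. Apply (S3) to the set $Q$ of points of $D$ mentioned in $q$. Then $q'=q\cup\bigcup_i\pi_ip$ is a condition. Indeed, at a point of $K$ each $\pi_ip$ says only what $p$ or $\pi p$ already says. At a point outside $K$, $q$ says nothing, and all the $\pi_ip$ that say something say the same. Now $\pi_ip$ forces $\pi_i\tau=\pi_i\sigma$, and for each $i<n$ we have $\pi_i\tau=\pi_{i+1}\tau$ or $\pi_i\sigma=\pi_{i+1}\sigma$. So $q'$ forces $\tau=\pi\tau$. Since $q$ was arbitrary, $(\pi\tau)^H=y$ whenever $\pi p\in H$.

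Let $\tau^\ast$ consist of all pairs $(\rho,q)$ such that, for some $\pi\in\fix(E)$, the name $\rho$ appears in $\pi\tau$, and $q$ extends $\pi p$ and forces $\rho\in\pi\tau$. Then $E$ supports $\tau^\ast$, and the value of $\tau^\ast$ is $\bigcup\{(\pi\tau)^H\mid\pi\in\fix(E),\ \pi p\in H\}=y$.
\end{proof}

\begin{lemma}\label{inject}
In $\cN$, every set injects into $S\times\theta$ for some ordinal $\theta$.
\end{lemma}
\begin{proof}
Let $X\in\cN$. Take $\gamma$ so large that each $y\in X$ has a name of rank less than $\gamma$ with the least possible support. In $M$, consider the triples $(\bar a,C,\tau)$ in which $C\in\cC$, $\bar a$ lists $g(C)$ without repetition, and $\tau$ is a name of rank less than $\gamma$ supported by $C$. Enumerate the $\cG$-orbits of such triples as $O_\alpha$ ($\alpha<\theta$). By (S2), a triple in $O_\alpha$ is determined by $\bar a$. Hence
\[
F(x_{\bar a},\alpha)=\bigl(\{x_d\mid d\in C\},\tau^H\bigr)\qquad\text{for }(\bar a,C,\tau)\in O_\alpha
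\]
defines a partial function on $S\times\theta$. It has a $\cG$-invariant name, so $F\in\cN$.

Work in $\cN$. For $y\in X$, let $Z_y$ be the least set with $(Z_y,y)\in\ran(F)$. Among the pairs $(u,\alpha)$ which $F$ sends to $(Z_y,y)$, take the least $\alpha$, and then the least of the finitely many possible $u$. This defines the injection.
\end{proof}

\subsection{Powers and factorials}
For an infinite $X\in\cN$ of cardinality $\fa$, let $\|\fa\|$ be the cardinality of $X$ in $M[H]$. In $M$ we can choose, for all ordinals below a given bound, bijections with their cardinals. So Lemma~\ref{inject} allows us to assume that
\begin{equation}\label{normal}
X=\bigcup_{u\in S}\{u\}\times\kappa_u,
\end{equation}
where $u\mapsto\kappa_u$ is a function in $\cN$ whose values are well-ordered cardinals. Since $S$ is countable in $M[H]$, we have $\|\fa\|=\max\{\aleph_0,\sup_u\kappa_u\}$. It follows that, in $\cN$,
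\begin{equation}\label{size}
\|\fa\|\le^\ast\fa\le\fs\cdot\|\fa\|.
\end{equation}
For the first inequality, use the second projection if $\sup_u\kappa_u$ is infinite, and Fact~\ref{standard}\ref{reals} otherwise.

\begin{lemma}\label{powers}
In $\cN$, let $\fa$ be infinite and let $\kappa=\|\fa\|$. Then $2^\fa=\fa^\fa=2^\kappa$. If $2^{\aleph_0}\le\fa!$, then also $\fa!=2^\kappa$.
\end{lemma}
\begin{proof}
By $\GCH$ in $M[H]$, $\|\fa^\fa\|\le\kappa^+$. Also $M$ contains an injection from $\kappa^+$ into $\wp(\kappa)$. So \eqref{size} gives
\[
2^\kappa\le2^\fa\le\fa^\fa\le\fs\cdot\kappa^+\le2^{\aleph_0}\cdot2^\kappa=2^\kappa.
\]
As $\fa!\le\fa^\fa$, it remains to show that $2^\kappa\le\fa!$ when $\kappa>\aleph_0$. Let $X$ be as in \eqref{normal}. To $Y\subseteq\kappa$ assign the permutation which interchanges $(u,2\xi)$ and $(u,2\xi+1)$ whenever $\kappa_u$ is infinite and $\xi\in Y\cap\kappa_u$. This assignment is injective.
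\end{proof}

\subsection{The linear model}
Let $D$ be a vector space of dimension $\aleph_0$ over the two-element field, let $\cG$ be its automorphism group, and let $\cC$ be the family of its finite subspaces. (Vector spaces were used to build permutation models by L\"auchli \cite{Lauchli}.)

\begin{lemma}
$\cC$ is a support system.
\end{lemma}
\begin{proof}
(S1) is clear, and (S2) holds with $g(C)=C$. For (S3), let $E=B\cap C$, $B=E\oplus B'$ and $C=E\oplus C'$. Let $W=E\oplus B'\oplus C'\oplus W'$ be a finite subspace including $Q$, and let $K=W+\pi W$. Take linear injections $\iota_1,\dots,\iota_4:W\to D$ such that $K$ and their ranges are independent. For $a=e+b+c+w\in W$, decomposed as above, put
\begin{align*}
\pi_1a&=e+b+\iota_1(c+w),&\pi_2a&=e+\iota_1c+\iota_2(b+w),\\
\pi_3a&=e+\iota_2b+\iota_3(c+w),&\pi_4a&=e+\pi b+\iota_3c+\iota_4w,
\end{align*}
and extend these maps to members of $\cG$. Consecutive terms of $\mathrm{id},\pi_1,\dots,\pi_4,\pi$ agree on $B,C,B,C,B$ respectively. We have $\pi_1a\in K$ or $\pi_4a\in K$ only for $a\in B$, and $\pi_2a\in K$ or $\pi_3a\in K$ only for $a\in E$. Finally, let $1\le i<k\le4$. Comparing components shows that $\pi_iW\cap\pi_kW\subseteq K$ if $k>i+1$, and that $\pi_iW\cap\pi_{i+1}W$ is the image of the subspace $B$ or $C$ on which the two maps agree. This gives (S3).
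\end{proof}

We denote the resulting model by $\NL$ ($\mathrm{L}$ for linear).

\begin{theorem}\label{dfinite}
It is consistent with $\ZF$ that there is an infinite Dedekind finite set of reals and that for every infinite cardinal $\fa$ there is an aleph $\kappa$ with $\fa!=2^\fa=\fa^\fa=2^\kappa$.
\end{theorem}
\begin{proof}
We use $\NL$. Suppose that $f:\omega\to A$ is injective and has a name $\dot f$ supported by $C$. Some $p$ forces that $\dot f$ is a function with $\dot f(n)=\dot x_a$, where $a\notin C$. Let $W\in\cC$ contain $C$, $a$ and the points mentioned in $p$, and take $\pi\in\fix(C)$ with $W\cap\pi W=C$. Then $p$ and $\pi p$ are compatible and force different values for $\dot f(n)$. Thus $A$ is Dedekind finite.

By Lemma~\ref{powers}, it remains to prove $2^{\aleph_0}\le|X|!$ for infinite $X$. This is clear if $X$ is Dedekind infinite. Otherwise, by \eqref{normal}, we may assume that $X\subseteq S\times\omega$. Let $C$ support a name $\dot X$ for $X$. Since $X$ is not countable in $\NL$, some $p\in H$ forces $(\dot x_{\bar a},n)\in\dot X$, where $\bar a$ has an entry $a^\ast\notin C$. Let $W\in\cC$ contain $C$, $\bar a$ and the points mentioned in $p$. Let $h$ be a linear functional on $W$ which vanishes on $C$ and has $h(a^\ast)=1$. For $u\notin W$, extend $w\mapsto w+h(w)u$ to some $\rho_u\in\fix(C)$.

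Fix $v\notin W$, and let $W^+$ be spanned by $W$ and $v$. For $u\notin W^+$, the condition $\rho_up\cup\rho_{u+v}p$ agrees with $p$ on the kernel of $h$, and all other points it mentions lie in the coset $u+W^+$. By genericity it belongs to $H$ for infinitely many $u$. Let $\vartheta$ be the map on sequences from $A$ of the same length as $\bar a$ which sends $(x_{d_i})_i$ to $(x_{d_i+h(a_i)v})_i$. Then $\vartheta\in\NL$ is an involution without fixed points, and it sends $x_{\rho_u\bar a}$ to $x_{\rho_{u+v}\bar a}$. So the set $O$ of those pairs $\{(z,n),(\vartheta z,n)\}$ which are included in $X$ is infinite. These pairs are disjoint, and each subset of $O$ determines the permutation of $X$ that swaps just its pairs. Since $O$ injects into $\wp(\omega)$, Fact~\ref{standard}\ref{reals} gives $2^{\aleph_0}\le2^{|O|}\le|X|!$.
\end{proof}

\section{A new symmetric model}\label{newmodel}
We now construct a support system for which every subset of $S$ is either countable or as large as $S$. The plan is this. Each point of $D$ has a level. A point $r$ acts as a function which assigns to every finite sequence from $D$ fresh copies of all finite configurations of lower level. If $X\subseteq S$ is uncountable, then a point $r$ of high level produces, for each $u\in S$, many copies of a generic member of $X$. One of these copies lies in $X$, and $u$ can be recovered from it and $r$. The difficulty is that $r$ must accept arguments of all levels, while least supports must still exist. The notion of a path below is designed for this purpose.

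\subsection{Diagrams}
Until Subsection~\ref{themodel} we work in $M$.

\begin{definition}
A \emph{diagram} is a countable set $Y$ with a \emph{level} function $\ell:Y\to\omega$ and a set of \emph{arrows} $(r,j,\bar s,\bar b)$, where $r\in Y$, $j\in\omega$ and $\bar s,\bar b\in\seq(Y)$. We require that $\bar b$ is determined by $(r,j,\bar s)$ and that its entries have level less than $\ell(r)$. We call $r$ the \emph{head}, the entries of $\bar s$ the \emph{arguments}, and the entries of $\bar b$ the \emph{outputs} of the arrow. The head and the arguments are its \emph{inputs}.
\end{definition}

Isomorphisms preserve levels and the indices $j$. A subset of $Y$ is regarded as a diagram with the arrows whose inputs and outputs all lie in it. The \emph{span} $\langle X\rangle$ of $X\subseteq Y$ is the least superset of $X$ which contains the outputs of every arrow whose inputs it contains.

\begin{definition}
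A \emph{path} from $r_0$ to $r_n$ is a sequence $r_0,\varphi_1,r_1,\dots,\varphi_n,r_n$ such that each $\varphi_i$ is an arrow with head $r_{i-1}$ having $r_i$ as an output, and
\[
r_k\text{ is not an argument of }\varphi_i\text{ whenever }i\le k.
\]
The $r_i$ are its \emph{vertices}. A set $X\subseteq Y$ is \emph{convex} if every path with both ends in $X$ uses only arrows of $X$. It is \emph{closed} if it is convex and $\langle X\rangle=X$. We write $\cC(Y)$ for the family of closed subsets of $Y$ which are spanned by a finite set.
\end{definition}

A segment of a path is a path. Being a convex subset and being a closed subset are transitive relations, and intersections of closed sets are closed.

\begin{fact}\label{amalgam}
Let $Y$, $Z$ be diagrams which agree on $X=Y\cap Z$, and let $X$ be closed in $Z$. Then the \emph{amalgam} $Y\cup Z$, with the arrows of $Y$ and those of $Z$, is a diagram in which $Y$ is closed. If $E\supseteq X$ is closed in $Y$, then $E\cup Z$ is closed in $Y\cup Z$.
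\end{fact}
\begin{proof}
An arrow of $Z$ with inputs in $Y$ is an arrow of $X$. So $Y\cup Z$ is a diagram and $\langle Y\rangle=Y$. In a path with ends in $Y$, a maximal run of arrows not belonging to $Y$ would be a path in $Z$ with ends in $X$, which is impossible. Similarly, an arrow of $Y$ with inputs in $E\cup Z$ is an arrow of $E$. In a path with ends in $E\cup Z$, a maximal run of arrows not belonging to $Z$ is a path in $Y$ with ends in $E$, and so lies in $E$.
\end{proof}

\subsection{Completions}
A \emph{pattern} is a finite diagram $P$ with a closed proper subset $P_0$ and with enumerations of $P_0$ and of $P\setminus P_0$. Fix a list $(P^j,P^j_0)$, $j\in\omega$, in which every pattern occurs infinitely often up to isomorphism.

A triple $(r,j,\bar s)$ in a diagram $Y$ is \emph{admissible} if $\ell(r)$ exceeds all levels in $P^j$ and $\bar s$ begins with a sequence $\bar c$ of distinct points having the same levels as the enumeration of $P_0^j$. It is \emph{open} if it is admissible and no arrow of $Y$ begins with it. The \emph{step} at an open triple adds to $Y$:
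\begin{itemize}
\item a sequence $\bar b$ of distinct new points, said to be \emph{born} at this step, with the same levels as the enumeration of $P^j\setminus P^j_0$;
\item the \emph{birth arrow} $(r,j,\bar s,\bar b)$;
\item the \emph{inner arrows}, which are the images, under the bijection of $P^j$ with the entries of $\bar c\bar b$, of the arrows of $P^j$ that are not arrows of $P^j_0$.
\end{itemize}
Since $P^j_0$ is closed, every inner arrow has a new point among its inputs. So the result is a diagram, and all other open triples remain open. Also, no arrow is added among the old points.

An \emph{expansion} of $Y$ is the result of a finite or infinite sequence of steps. A \emph{completion} of $Y$ is an expansion without open triples. Completions exist, by bookkeeping. The order of the steps does not matter, since each new point can be named by its triple and its position in $\bar b$. Thus the completion $\widehat Y$ is unique up to isomorphism over $Y$, and it is also the completion of each expansion of $Y$.

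\begin{lemma}\label{completion}
\begin{enumerate}
\item $Y$ is convex in $\widehat Y$.\label{convex}
\item Let $X$ be closed in $Y$. Then its span $\langle X\rangle$ in $\widehat Y$ is closed, is a completion of $X$, and meets $Y$ in $X$. A point of $\widehat Y\setminus Y$ belongs to $\langle X\rangle$ iff all inputs of its birth arrow do.\label{span}
\item If $X$ is closed in $Y$, then the amalgam $\widehat X\cup Y$ is an expansion of $Y$.\label{partial}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) It is enough to consider one step. Suppose that a path with old ends uses a new arrow. After passing to a segment, we may assume that its other vertices are new, so that all its arrows are new. The birth arrow has an old head, so it can only come first. If it does, then the last arrow is inner, and the last vertex is an entry of $\bar c$. This vertex is an argument of the first arrow, contrary to the definition of a path. So all the arrows are inner. But then the path comes from a path in $P^j$ that contradicts the convexity of $P_0^j$.

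(ii), (iii) Let $Y'$ arise from $Y$ by one step. If some input of the birth arrow lies outside $X$, then every new arrow has an input outside $X$, and $X$ is closed in $Y'$ by (i). Otherwise the same step can be taken in $X$, and its result $X'$ contains all the new arrows. An old arrow with inputs in $X'$ is an arrow of $X$. In a path with ends in $X'$, each maximal run of old arrows has its ends in $X$. So $X'$ is closed in $Y'$.

Following all the steps from $Y$ to $\widehat Y$ in this way, we obtain an expansion of $X$ which is closed in $\widehat Y$, and hence equals $\langle X\rangle$. Being closed in $\widehat Y$, it has no open triples. Taking in $Y$ only the steps used for $X$ produces $\widehat X\cup Y$.
\end{proof}

A diagram $Y$ is \emph{small} if it is a completion of a finite subset; any such subset is a \emph{core} of $Y$. The levels in a small diagram are bounded, and each of its finite subsets is included in a core. Suppose that $C\in\cC(Y)$ and that a core $F$ of $Y$ includes a set spanning $C$. Then $C\cap F$ is closed in $F$, and Lemma~\ref{completion} shows that
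\begin{equation}\label{core}
C=\widehat{C\cap F},\quad\text{$C\cup F$ is the amalgam of $C$ and $F$,}\quad\text{and}\quad Y=\widehat{C\cup F}.
\end{equation}
In particular, $C$ is small. If $F$ also includes a set spanning $B\in\cC(Y)$, then the last clause of Lemma~\ref{completion}\ref{span} gives $B\cap C=\langle B\cap C\cap F\rangle$, by induction on the steps. So $\cC(Y)$ is closed under binary intersections.

\begin{lemma}\label{small}
Let $Y_1$, $Y_2$ be small diagrams which agree on $E=Y_1\cap Y_2$, where $E\in\cC(Y_1)\cap\cC(Y_2)$. Then the completion of $Y_1\cup Y_2$ is small, and $Y_1$, $Y_2$ are closed in it.
\end{lemma}
\begin{proof}
Take a core $F_2$ of $Y_2$ including a set that spans $E$, and a core $F_1$ of $Y_1$ including $E\cap F_2$. We use Fact~\ref{amalgam} and Lemma~\ref{completion}\ref{partial} twice. As $F_1$ is closed in $F_1\cup F_2$, the diagram $Y_1\cup F_2$ is an expansion of $F_1\cup F_2$. As $E\cup F_2$ is closed in $Y_1\cup F_2$ and has completion $Y_2$ by \eqref{core}, the diagram $Y_1\cup Y_2$ is an expansion of $Y_1\cup F_2$. So $F_1\cup F_2$ is a core of the completion. The last assertion follows from Fact~\ref{amalgam} and Lemma~\ref{completion}\ref{span}.
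\end{proof}

\subsection{The support system}
There are countably many small diagrams up to isomorphism, and an embedding of a small diagram is determined by its values on a core. So Lemma~\ref{small} lets us carry out Fra\"\i ss\'e's construction. Starting from the empty diagram, we get a chain of small diagrams, each closed in the next, whose union $D$ has the following property, where $\cC=\cC(D)$:
\begin{enumerate}[label=\upshape(E)]
\item If $C\in\cC$ and $Y$ is a small diagram with $C\in\cC(Y)$, then the identity on $C$ extends to an isomorphism of $Y$ onto a member of $\cC$.
\end{enumerate}
Note that $D$ has no open triples and has points of every level. Let $\cG$ be the automorphism group of $D$. By (E) and a back-and-forth argument, every isomorphism between members of $\cC$ extends to a member of $\cG$.

The \emph{weight} of a finite set $\Phi$ of points is the ordinal $\sum_{a\in\Phi}\omega^{\ell(a)}$, the summands being arranged in non-increasing order.

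\begin{lemma}\label{weight}
Let a diagram $Y$ be spanned by a finite set $\Phi$, and let $X\subseteq Y$ be convex with $\Phi\nsubseteq X$. Then each finite subset of $X$ is included in the span of a finite subset of $X$ of smaller weight than $\Phi$.
\end{lemma}
\begin{proof}
Let $m$ be the greatest level in $\Phi\setminus X$, and let
\[
Z=(\Phi\cap X)\cup\{b\in X\mid\ell(b)<m\}.
\]
Every finite subset of $Z$ has smaller weight than $\Phi$, so it is enough to prove $X\subseteq\langle Z\rangle$. Generate $Y$ from $\Phi$ in rounds, and let $h(b)$ be the round in which $b$ first appears. Each $b\notin\Phi$ is an output of an arrow whose inputs appear earlier; choose one.

We argue by induction on $h(b)$. Let $b\in X\setminus Z$; then $b\notin\Phi$ and $\ell(b)\ge m$. Passing repeatedly to the head of the chosen arrow, we get a sequence $r_0,\varphi_1,\dots,\varphi_n,r_n=b$ with $n\ge1$ and $r_0\in\Phi$. It is a path, because for $i\le k$ the arguments of $\varphi_i$ appear earlier than $r_k$. Since $\ell(r_0)>m$, we have $r_0\in X$. By convexity the inputs of $\varphi_n$ lie in $X$. By induction they lie in $\langle Z\rangle$, and hence so does $b$.
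\end{proof}

\begin{proposition}
$\cC$ is a support system.
\end{proposition}
\begin{proof}
For (S1), only well-foundedness remains to be checked. Assign to each $C\in\cC$ the least weight of a finite set spanning it. If $B\subsetneq C$, then Lemma~\ref{weight}, with $Y=C$ and $X=B$, shows that $B$ is assigned a smaller ordinal than $C$.

For (S2), let $g(C)$ be the union of all finite sets of least weight spanning $C$. A core $F$ of $C$ is convex, so by Lemma~\ref{weight} each of these sets is included in $F$. Hence $g(C)$ is finite. The map $g$ is equivariant, and an automorphism that fixes a set pointwise also fixes its span pointwise.

For (S3), let $B$, $C$, $\pi$, $Q$ be given and put $E=B\cap C$. Take $W,K\in\cC$ with $B\cup C\cup Q\subseteq W$ and $W\cup\pi W\subseteq K$. Let $n\ge3$ be an odd number exceeding all levels in $W$. Let $f_0$ be the identity on $W$ and let $T_0=K$. For $1\le i\le n$, take an isomorphism $f_i$ of $W$ onto an abstract diagram $W_i$, as follows. It agrees with $f_{i-1}$ on $C$ if $i$ is odd, and on $B$ if $i$ is even, and it sends all other points outside $T_{i-1}$. Let $T_i$ be the amalgam $T_{i-1}\cup W_i$.

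By Fact~\ref{amalgam}, $K$ and all the $W_i$ are closed in $T=T_n$. By Lemma~\ref{completion}\ref{partial}, $\widehat{T_{i-1}}\cup W_i$ is an expansion of $T_i$, so Lemma~\ref{small} shows inductively that $\widehat T$ is small. By construction, $f_ia=f_kb$ implies $a=b$, and $f_ia\in K$ implies $f_ia=f_0a$. Moreover, two non-adjacent terms of the sequence $K,W_1,\dots,W_n$ meet exactly in $E$. Let $B^\ast=f_n[B]$; then $B^\ast\cap T_{n-1}=E$.

\begin{xclm}
$X=K\cup B^\ast$ is closed in $T$, and is the amalgam of $K$ and $B^\ast$.
\end{xclm}
\begin{proof}[Proof of Claim]
The set $X\cap W_i$ is $f_1[C]\subseteq K$ for $i=1$, is $E$ for $1<i<n$, and is $B^\ast$ for $i=n$. In each case it is closed in $W_i$. Thus an arrow with inputs in $X$ is an arrow of $K$ or of $B^\ast$.

If $X$ is not convex, then there is a path of positive length with ends in $X$, with no other vertex in $X$, and with no arrow belonging to $X$. Each of its arrows belongs to some $W_i$; choose such an index $i$. Consecutive arrows share a vertex outside $E$, so their indices differ by at most $1$. Since levels decrease along the path, it has fewer than $n$ arrows. So one of the indices $n$ and $1$ does not occur. In the first case both ends lie in $K$, and in the second case both lie in $B^\ast$. This is a contradiction, because $K$ and $B^\ast$ are closed in $T$.
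\end{proof}

Repeat the construction, starting from $f_0'=\pi\upharpoonright W$, to get $f_i'$, $T'$ and $X'$. By the Claim, the identity on $K$ and the map $f_nb\mapsto f'_nb$ ($b\in B$) together form an isomorphism of $X$ onto $X'$. By Lemma~\ref{completion}\ref{span}, it extends to their spans in $\widehat T$ and $\widehat{T'}$, which are closed. Amalgamate $\widehat T$ and $\widehat{T'}$ along this isomorphism. By Lemma~\ref{small} and (E), we may regard the completion of the result as a member of $\cC$ that includes $K$.

Now $T\cap T'=K\cup B^\ast$, and the maps $f_i$, $f_i'$ are isomorphisms between members of $\cC$. Extend them to members of $\cG$, and consider the sequence
\[
\mathrm{id},\,f_1,\dots,f_n,\,f_n',\dots,f_1',\,\pi.
\]
Consecutive terms agree on $B$ or on $C$. If $a,b\in W$ and $f_ia=f'_kb\notin K$, then this point is $f_nc=f'_nc$ for some $c\in B$, so $a=c=b$. The other requirements of (S3) were noted before the Claim.
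\end{proof}

\subsection{The model}\label{themodel}
We denote the model given by this support system by $\ND$ ($\mathrm{D}$ for diagram).

\begin{lemma}\label{nochoice}
In $\ND$, countable choice for sets of reals fails, and $S$ is not well-orderable.
\end{lemma}
\begin{proof}
The sequence of the non-empty sets $A_n=\{x_d\mid\ell(d)=n\}$ belongs to $\ND$. Suppose that $C$ supports a name $\dot f$ for a choice function, and let $n$ exceed all levels in $C$. Some $p$ forces that $\dot f$ is a function with $\dot f(n)=\dot x_a$, where $a\notin C$. Let $W\in\cC$ contain $C$, $a$ and the points mentioned in $p$. Amalgamating two copies of $W$ over $C$ and using (E), we find $\pi\in\fix(C)$ with $W\cap\pi W=C$. Then $p$ and $\pi p$ are compatible and force different values for $\dot f(n)$.
\end{proof}

\begin{theorem}\label{dichotomy}
In $\ND$, every subset of $S$ is countable or has cardinality $\fs$.
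\end{theorem}
\begin{proof}
Let $C$ support a name $\dot X$ for $X\subseteq S$, and suppose that $X$ is not countable in $\ND$. The set $\{x_{\bar a}\mid\bar a\in\seq(C)\}$ is countable in $\ND$. So some $p\in H$ forces $\dot x_{\bar a}\in\dot X$, where $\bar a$ has an entry $a^\ast\notin C$. Take $W\in\cC$ and a core $P$ of $W$ which contains $\bar a$, the points mentioned in $p$, and a set spanning $C$. Let $\bar c$ enumerate $P_0=P\cap C$ and let $\bar d$ enumerate $P\setminus P_0$. This gives a pattern; let $J$ be the infinite set of its indices. Fix $r\in D$ whose level exceeds all levels in $W$.

For $j\in J$ and $\bar s\in\seq(D)$, the triple $(r,j,\bar c\bar s)$ is admissible, so $D$ has an arrow $\varphi_{j,\bar s}=(r,j,\bar c\bar s,\bar b_{j,\bar s})$. Call $(j,\bar s)$ \emph{good} if
\begin{enumerate}[label=\upshape(\alph*)]
\item some $\pi_{j,\bar s}\in\fix(C)$ sends $\bar d$ to $\bar b_{j,\bar s}$, and
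\item there is exactly one path of length one from $r$ to $\pi_{j,\bar s}a^\ast$, and its arrow is $\varphi_{j,\bar s}$.
\end{enumerate}
The restriction of $\pi_{j,\bar s}$ to $P$ is determined by $j$ and $\bar s$.

\begin{xclm}
For each $\bar s$, there is a cofinite $J'\subseteq J$ such that $(j,\bar s)$ is good for all $j\in J'$ and the sequences $\bar b_{j,\bar s}$, $j\in J'$, have pairwise disjoint ranges.
\end{xclm}
\begin{proof}[Proof of Claim]
Take $K\in\cC$ and a core $F$ of $K$ containing $P_0$, $r$ and $\bar s$. Let $Y=C\cup F$. By \eqref{core}, $K=\widehat Y$, and as $r\notin C$, only finitely many arrows of $Y$ have head $r$. So the set $J'$ of those $j\in J$ for which $(r,j,\bar c\bar s)$ is open in $Y$ is cofinite in $J$. The sequences $\bar b_{j,\bar s}$, $j\in J'$, are born at different steps, so their ranges are disjoint.

Fix $j\in J'$. Let $Y'\subseteq K$ be the result of the step at $(r,j,\bar c\bar s)$ in $Y$, and let $Z=C\cup\ran(\bar b_{j,\bar s})$. The arrows of $Z$ are those of $C$ and the inner arrows of the step. Hence, by \eqref{core}, the identity on $C$ together with $\bar d\mapsto\bar b_{j,\bar s}$ is an isomorphism of $C\cup P$ onto $Z$.

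We check that $Z$ is closed in $Y'$. An arrow with inputs in $Z$ is inner or is an arrow of $C$. A path with ends in $Z$ has all its vertices below the level of $r$, so it does not use the birth arrow. Its maximal runs of arrows of $Y$ therefore have their ends in $C$, and lie in $C$.

By Lemma~\ref{completion}\ref{span}, $\langle Z\rangle\in\cC$ is a completion of $Z$. Since $W$ is a completion of $C\cup P$, our isomorphism extends to $W$, and then to a member of $\cG$. This proves (a). For (b), note that $Y'$ is convex in $K$ by Lemma~\ref{completion}\ref{convex}, and hence in $D$. The only arrow of $Y'$ with head $r$ and with an output outside $Y$ is $\varphi_{j,\bar s}$, and none of its outputs is one of its arguments.
\end{proof}

For $j\in J'$, the conditions $\pi_{j,\bar s}p$ agree with $p$ on $C$, and otherwise mention pairwise disjoint sets of points. So every extension of $p$ is compatible with one of them, and by genericity one of them belongs to $H$. For that $j$ we have $x_{\pi_{j,\bar s}\bar a}\in X$.

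The set of all triples $(j,\bar s,\pi_{j,\bar s}\bar a)$ with $(j,\bar s)$ good is invariant under $\fix(C\cup\{r\})$. So in $\ND$ we can define a map from $S$ to $X$ by sending $x_{\bar s}$ to $x_{\pi_{j,\bar s}\bar a}$, where $j$ is least such that $(j,\bar s)$ is good and this value lies in $X$. The value determines $\pi_{j,\bar s}a^\ast$, which by (b) determines $\varphi_{j,\bar s}$, and hence $\bar s$. So the map is injective.
\end{proof}

\section{The classification}
\subsection{Cardinal arithmetic in $\ND$}
In the next two lemmas we work in $\ND$, and $\fa$, $\fb$, $\fd$ are infinite cardinals. Put $\varepsilon(\fa)=0$ if $\fa$ is well-orderable, and $\varepsilon(\fa)=\fs$ otherwise.

\begin{lemma}\label{products}
We have $2\fa=\fa$, \ $\aleph_0\le\fa$, \ $\varepsilon(\fa)\le\fa$, and
\begin{equation}\label{product}
\fa\fb=\fa+\fb+\fa\,\varepsilon(\fb)+\fb\,\varepsilon(\fa).
\end{equation}
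In particular, $\fa\fb\fs=\fa\fs+\fb\fs$.
\end{lemma}
\begin{proof}
Represent $\fa$ as in \eqref{normal}, and write $\fa=\fa_1+\fa_2$, where $\fa_1$ comes from the infinite $\kappa_u$ and $\fa_2$ from the finite ones. Splitting ordinals into even and odd gives $2\fa_1=\fa_1$. Since $\fa_2\le\fs\aleph_0=\fs$, Theorem~\ref{dichotomy} shows that $\fa_2$ is finite, $\aleph_0$ or $\fs$. If it is finite, then it is absorbed by $\fa_1$. So $2\fa=\fa$ and $\aleph_0\le\fa$. If $\fa$ is not well-orderable, then $\{u\mid\kappa_u\neq0\}$ is uncountable, so $\fs\le\fa$.

It follows that the right side of \eqref{product} is at most the left side. For the converse, represent $\fb$ by cardinals $\lambda_v$ as in \eqref{normal}. The injections between well-ordered sets needed below can be chosen simultaneously in $M$. If $\fa$ and $\fb$ are alephs, there is nothing to prove. If only $\fa$ is an aleph, use $\fa\fb\le\sum_{v\in S}(\lambda_v+\fa)=\fb+\fa\fs$. If neither is, use
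\[
\fa\fb=\sum_{u,v\in S}\kappa_u\lambda_v\le\sum_{u,v\in S}(\kappa_u+\lambda_v+\aleph_0)=\fa\fs+\fb\fs.\qedhere
\]
\end{proof}

\begin{lemma}\label{exponents}
Let $\fc$ be infinite or $2$. Then:
\begin{enumerate}
\item $\fa!=2^\fa$ and $\fc^\fa\fs=\fc^\fa$;
\item $(\fa\fb)^\fd=(\fa+\fb)^\fd=\fa^\fd+\fb^\fd$ and $(\fa\fs)^\fd=\fa^\fd$;
\item $\fc^{\fa\fb}=\fc^{\fa+\fb}=\fc^\fa+\fc^\fb$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first equation follows from Lemma~\ref{powers}, as $\aleph_0\le\fa$. For the second, note that $2^\fa=2^\fa2^{\aleph_0}\ge2^\fa\fs$, and that $\fc^\fa=(2\fc)^\fa=2^\fa\fc^\fa$ for infinite $\fc$. By Lemma~\ref{products}, it follows that the product of two such powers equals their sum.

(ii) We now have $\fa^\fd+\fb^\fd\le(\fa+\fb)^\fd\le(\fa\fb)^\fd=\fa^\fd\fb^\fd=\fa^\fd+\fb^\fd$. Also $\fs^\fd\le2^{\aleph_0\fd}=2^\fd\le\fa^\fd$, by Lemma~\ref{powers}.

(iii) Likewise $\fc^{\fa+\fb}=\fc^\fa\fc^\fb=\fc^\fa+\fc^\fb$. If $\fa$ and $\fb$ are alephs, then $\fa\fb=\fa+\fb$. Since $\|\fa\fb\|=\|\fa+\fb\|$, it remains to show that for non-well-orderable $\fd$ the power $\fc^\fd$ depends only on $\fc$ and $\mu=\|\fd\|$. For $\fc=2$ this is Lemma~\ref{powers}. Let $\fc$ be infinite, let $\lambda=\|\fc\|$, and let $\nu$ be the value of $\lambda^\mu$ in $M$, which is also its value in $M[H]$. We prove $\fc^\fd=\fs\nu$. By \eqref{size}, $\fc^\fd\le\fs\nu$. So by (i) it suffices to show $\nu\le\fc^\fd$.

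If $\lambda\le\mu$, then $\nu\le2^\mu=2^\fd\le\fc^\fd$. If $\lambda\le\fc$, then $\nu\le\lambda^\mu\le\fc^\fd$, since $\mu\le^\ast\fd$. In the remaining case, let $X$ as in \eqref{normal} have cardinality $\fc$. Then $\lambda>\mu$, and $\lambda$ is the supremum of the $\kappa_u$ but is not one of them. So $\lambda$ has cofinality $\omega$, and $\nu=\lambda^+\le\lambda^{\aleph_0}$. Fix a point $(u_0,0)\in X$. To $f:\omega\to\lambda$ assign the function from $S\times\omega$ to $X$ which sends $(u,n)$ to $(u,f(n)+1)$ if $f(n)+1<\kappa_u$, and to $(u_0,0)$ otherwise. This assignment is injective, so $\lambda^{\aleph_0}\le\fc^\fs\le\fc^\fd$.
\end{proof}

\subsection{Laws}
We can now prove the main theorem.

\begin{theorem}\label{main}
Let $s=t$ be a law. If $\Pi_s\neq\Pi_t$, then it is equivalent to $\AC$ over $\ZF$. If $\Pi_s=\Pi_t$, then it holds in $\ND$. Hence the laws that do not imply $\AC$ form a decidable set, and together they do not imply countable choice for sets of reals.
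\end{theorem}
\begin{proof}
By Proposition~\ref{unbalanced}, Corollary~\ref{laws} and Lemma~\ref{nochoice}, only the second assertion needs proof. Work in $\ND$, and fix values of the variables.

Write $\fa\sim\fb$ if $\fa\fs=\fb\fs$ and $\fc^\fa=\fc^\fb$ for every $\fc$ that is infinite or $2$. By Lemmas \ref{products} and~\ref{exponents}, $\sim$ respects sums, $\fa\fb\sim\fa+\fb$, and the value of a power or a factorial depends only on the $\sim$-classes of its arguments. By induction and Lemma~\ref{exponents}, every term $v$ satisfies $v\sim\sum\tow(v)$, with equality if $v$ is exponential. Therefore the sum $L(t)$ of all exponential factors of monomials of $t$ equals the sum of the long towers in $\tow(t)$, and likewise for $s$. By Corollary~\ref{laws} and Lemma~\ref{sound}, $L(s)=L(t)$, and $s$ and $t$ have the same set $V$ of variables.

By induction, \eqref{product} gives
\[
\fa_1\cdots\fa_n=\sum_i\fa_i+\sum_{i\neq k}\fa_i\,\varepsilon(\fa_k).
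\]
Apply this to each monomial of $t$. An exponential factor $v$ satisfies $v\fs=v$. So $\varepsilon(v)=\fs$, and $x\fs\le v$ for every variable $x$ occurring in $v$. Since addition is idempotent, we obtain
\[
t=L(t)+\sum_{x\in V}x+\sum_{x\in V_t}x\fs,
\]
where $V_t$ is the set of $x\in V$ such that either $\Pi_t(x)=\infty$ or some $y\in\Pi_t(x)$ has a non-well-orderable value. The same formula holds for $s$. If $\Pi_s=\Pi_t$, then $V_s=V_t$, and so $s=t$.
\end{proof}

\subsection{Quasi-identities}
A \emph{quasi-identity} is a sentence asserting, for all infinite cardinals, that a finite conjunction of formulas of the form $s=t$ or $s\le t$ implies another such formula, where the terms involve only sums and products. An example is Tarski's equivalent $\fa^2=\fb^2\rightarrow\fa=\fb$ of $\AC$.

\begin{theorem}\label{quasi}
A quasi-identity implies $\AC$ over $\ZF$ iff it fails in the five-element algebra $\bA_2$. All other quasi-identities hold in $\ND$.
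\end{theorem}
\begin{proof}
By Proposition~\ref{embed}, it suffices to show that a quasi-identity which fails in $\ND$ fails in $\bA_2$. For this we find, given infinite cardinals $\fa\nleqslant\fb$ of $\ND$, a map $h$ from the infinite cardinals of $\ND$ to $\bA_2$ which preserves $+$, $\cdot$ and $\le$ and has $h(\fa)\nleqslant h(\fb)$.

If $\fa\nleqslant\fb\fs$, let $h(\fc)=(0,1)$ when $\fc\le\fb\fs$, and $h(\fc)=(0,2)$ otherwise. This works because $(\fb\fs)^2=\fb\fs$.

Suppose that $\fa\le\fb\fs$. Let $i(\fc)=0$ if $\fc$ is well-orderable; let $i(\fc)=1$ if it is not, but $\fc\le\fb+\nu$ for some aleph $\nu$; and let $i(\fc)=2$ otherwise. Then $i$ is monotone and turns sums into maxima. By Lemma~\ref{products}, $h(\fc)=(i(\fc),i(\fc\fs))$ preserves $+$, $\cdot$ and $\le$. Clearly $i(\fb)\le1$. If $i(\fa)\le1$, then $\fa=\fa'+\nu$ with $\fa'\le\fb$ and $\nu$ well-orderable. As $\nu\le\fb\fs$ and $\aleph_1\nleqslant\fs$, we get $\nu\le\fb$, and so $\fa\le2\fb=\fb$. Hence $i(\fa)=2$.
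\end{proof}

\subsection{Universal sentences}
Here we quote the following result. The listed properties of the model are stated in Theorem~1.1 and \S1.2 of \cite{OpenAI}.

\begin{theorem}[OpenAI]\label{pp}
The conjunction of the following statements is consistent with $\ZF$:
\begin{enumerate}
\item $\le^\ast$ coincides with $\le$, and every well-ordered family of non-empty sets has a choice function.
\item There is a non-well-orderable set $Z$ of sets of ordinals such that every non-empty set is a surjective image of $Z\times\eta$ for some ordinal $\eta$, and every non-well-orderable surjective image of $Z$ is equinumerous with $Z$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{universal}
A universal sentence about infinite cardinals, with $n$ variables and in the language $+$, $\cdot$, $\le$, $\le^\ast$, implies $\AC$ over $\ZF$ iff it fails in $\bA_{2n}$. In particular, it is decidable whether such a sentence implies $\AC$.
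\end{theorem}
\begin{proof}
One direction is Proposition~\ref{embed}. A subalgebra of any $\bA_m$ with $n$ generators embeds into $\bA_{2n}$, since the operations introduce no new coordinates. So it suffices to show, assuming (i) and (ii) of Theorem~\ref{pp}, that any finitely many infinite cardinals lie in a subalgebra which embeds into some $\bA_m$. We use choice for well-ordered families freely. In particular, a well-ordered union of well-orderable sets is well-orderable.

Let $\fe=|Z|$. For some ordinal $\alpha$, neither $\{z\in Z\mid\alpha\in z\}$ nor its complement in $Z$ is well-orderable; otherwise a well-ordered union of well-orderable sets would omit at most one point of $Z$. So $2\fe=\fe$, and hence $\fe\aleph_0=\fe$. Every set is a well-ordered disjoint union of surjective images of $Z$. So every infinite cardinal has the form $\fe\lambda+\kappa$, where $\kappa$ is an aleph and $\lambda\le\kappa$ is an aleph or $0$. Writing $\fe^2$ in this form, we find an aleph $\mu\le\fe$ with $\fe^2=\fe\mu$.

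We next show that for alephs $\lambda'<\lambda$,
\begin{equation}\label{collapse}
\fe\lambda\le\fe\lambda'+\kappa'\quad\text{implies}\quad\fe\lambda=\fe.
\end{equation}
Fix a witnessing injection. For each $\alpha<\lambda$, the image of $Z\times\{\alpha\}$ meets some $Z\times\{\beta\}$, $\beta<\lambda'$, in a non-well-orderable set, which has cardinality $\fe$. Let $\lambda_\beta$ be the number of $\alpha$ for which $\beta$ is the least such index. Then $\fe\lambda_\beta\le\fe$ for all $\beta$, so $\fe\lambda\le\fe\lambda'$. Some $\lambda_\beta$ exceeds $\lambda'$, so $\fe\lambda'=\fe$. This proves \eqref{collapse}.

Given finitely many cardinals of the form $\fe\lambda+\kappa$, let $\Sigma$ consist of $\aleph_0$, $\mu$ and the alephs occurring in these expressions. Let $\lambda^\ast$ be the greatest $\lambda\in\Sigma$ with $\fe\lambda=\fe$, and let $\kappa^\ast$ be the greatest $\kappa\in\Sigma$ with $\kappa\le\fe$. Identifying $\Sigma$ with $\{1,\dots,m\}$ in increasing order, consider the subalgebra of $\bA_m$ consisting of the pairs $(\lambda,\kappa)$ such that either $\lambda=0$, or $\lambda\ge\lambda^\ast$ and $\kappa\ge\kappa^\ast$. On this subalgebra the map $(\lambda,\kappa)\mapsto\fe\lambda+\kappa$ preserves sums and the ordering, and it preserves products because $\mu\le\kappa^\ast$. Its range contains the given cardinals.

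Finally, let $\fe\lambda+\kappa\le\fe\lambda'+\kappa'$ for two such pairs. If $\lambda'=0$, then $\lambda=0$ and $\kappa\le\kappa'$. Otherwise $\kappa\le\fe\kappa'$ gives $\kappa\le\max\{\kappa^\ast,\kappa'\}=\kappa'$, and \eqref{collapse} gives $\lambda\le\max\{\lambda^\ast,\lambda'\}=\lambda'$. So the map is an embedding.
\end{proof}

\begin{xrem}
In the model of \cite{OpenAI}, $2^{\aleph_0}$ is well-orderable and $2^{2^{\aleph_0}}$ is not. So, by Lemma~\ref{tarski}, the law $\fa\cdot2^{2^\fb}=\fa\cdot2^\fb+2^{2^\fb}$ fails there. By Theorem~\ref{main}, it holds in $\ND$.
\end{xrem}

\section{Conclusion}
The problem that began with Tarski's theorem on $\fa^2=\fa$ and his question on $2\fa=\fa$ is now solved for every law (Theorem~\ref{main}). For the law $\fa!=2^\fa$, Theorem~\ref{dfinite} gives more: it implies neither $2\fa=\fa$ nor even $\fa+1=\fa$.

\subsection{Open problems}
In both of our models every set can be linearly ordered, by Lemma~\ref{inject}. So they do not bear on the next question.

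\begin{question}
If $\fa!=2^\fa$ for all infinite cardinals $\fa$, must every countable family of pairs have a choice function?
\end{question}

Theorem~\ref{main} concerns identities that are true under $\AC$.

\begin{question}
Is there an identity in sums, products, powers and factorials which is not a law, but which can consistently with $\ZF$ hold for all infinite cardinals?
\end{question}

\subsection{Summary}
The table lists some instances of Theorem~\ref{main}.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|}\hline
equivalent to $\AC$ & true in $\ND$\\ \hline
$\fa^2=\fa$ & $2\fa=\fa$, \quad $\fa^3=\fa^2$\\ \hline
$\fa\fb=\fa+\fb$ & $\fa\fb\fc=\fa\fb+\fb\fc+\fc\fa$\\ \hline
$\fa^2\fb=\fa\fb^2$ & $(\fa\fb)^2=(\fa+\fb)^2$\\ \hline
$\fa\cdot2^\fb=\fa\fb+2^\fb$ & $\fa\cdot2^{2^\fb}=\fa\cdot2^\fb+2^{2^\fb}$\\ \hline
$\fa\cdot\fb!=\fa+\fb!$ & $\fa!=2^\fa=\fa^\fa$, \quad $\fc^{\fa\fb}=\fc^\fa+\fc^\fb$\\ \hline
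\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{DawsonHoward}
J.~W. Dawson, Jr. and P.~E. Howard, \emph{Factorials of infinite cardinals}, Fund. Math. 93 (1976), 185--195.

\bibitem{HalpernHoward}
J.~D. Halpern and P.~E. Howard, \emph{Cardinal addition and the axiom of choice}, Bull. Amer. Math. Soc. 80 (1974), 584--586.

\bibitem{HalpernLevy}
J.~D. Halpern and A. L\'evy, \emph{The Boolean prime ideal theorem does not imply the axiom of choice}, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. 13, Part~I, Amer. Math. Soc., 1971, 83--134.

\bibitem{HowardRubin}
P. Howard and J.~E. Rubin, \emph{Consequences of the Axiom of Choice}, Math. Surveys Monogr. 59, Amer. Math. Soc., 1998.

\bibitem{Jech}
T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem{Lauchli}
H. L\"auchli, \emph{Auswahlaxiom in der Algebra}, Comment. Math. Helv. 37 (1962), 1--18.

\bibitem{OpenAI}
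OpenAI, \emph{The Partition Principle does not imply Choice}, preprint, 24 September 2026, \texttt{github.com/openai/math}.

\bibitem{Pincus}
D. Pincus, \emph{Adding dependent choice}, Ann. Math. Logic 11 (1977), 105--145.

\bibitem{Plotkin}
J.~M. Plotkin, \emph{Generic embeddings}, J. Symb. Log. 34 (1969), 388--394.

\bibitem{Rubin}
H. Rubin and J.~E. Rubin, \emph{Equivalents of the Axiom of Choice, II}, North-Holland, 1985.

\bibitem{Sageev}
G. Sageev, \emph{An independence result concerning the axiom of choice}, Ann. Math. Logic 8 (1975), 1--184.

\bibitem{ShenYuan}
G. Shen and J. Yuan, \emph{Factorials of infinite cardinals in $\ZF$}, arXiv:1810.05982 (2018).

\bibitem{Tarski}
A. Tajtelbaum-Tarski, \emph{Sur quelques th\'eor\`emes qui \'equivalent \`a l'axiome du choix}, Fund. Math. 5 (1924), 147--154; and Probl\`eme 31, ibid., 338.

\end{thebibliography}

\end{document}
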